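\documentclass[reqno,11pt,centertags]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\def\a{\alpha}\def\b{\beta}\def\e{\epsilon}\def\g{\gamma}\def\G{\Gamma}
\def\l{\lambda}\def\L{\Lambda}\def\o{\omega}\def\O{\Omega}\def\z{\zeta}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Martin Functions of Arbitrary Fuchsian Groups and\\ a Widom Criterion for the Hardy Space in the Upper Half Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
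For groups uniformizing regular Denjoy domains, Kheifets and Yuditskii proved that all character automorphic subspaces of the Hardy space in the upper half plane are non trivial if and only if the Akhiezer--Levin condition holds and the critical points of the Martin function $M$ satisfy the Blaschke condition. We solve the problem for every Fuchsian group. The critical points have to be replaced by the Betti numbers of the pairs $(\{M+G>s\},\{M>s\})$, where $G$ is the Green function. A replacement is unavoidable: the original criterion fails for regular plane domains, and on Riemann surfaces it fails even under the Widom condition.
\end{abstract}

\section{Introduction}

Widom \cite{Widom} described the Riemann surfaces that carry a non zero Hardy function for every unitary character of the fundamental group. Pommerenke \cite{Pom} recast this result in the language of Fuchsian groups; see \cite{Hasu} for the resulting function theory. Both theorems concern Hardy spaces attached to an interior point. In the spectral theory of differential operators the distinguished point lies on the boundary, and one is led to the Hardy space of the half plane. Kheifets and Yuditskii \cite{KY} found the counterpart of the Widom theorem for this space in the case of regular Denjoy domains. Our aim is to treat all Fuchsian groups.

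Let $\G$ be a discrete group of M\"obius transformations of $\bbC_+$, let $\G^*$ be its group of unitary characters, and let $\L:\bbC_+\to\bbC_+/\G$ be the projection. By $\O$ we denote $\bbC_+/\G$ with the images of the elliptic fixed points removed. Let $H^2$ and $\cH^2$ be the Hardy spaces in $\bbC_+$ associated with $dx/(1+x^2)$ and $dx$, respectively. For $\a\in\G^*$, the subspaces $H^2(\a)$ and $\cH^2(\a)$ consist of the functions with $f\circ\g=\a(\g)f$, $\g\in\G$.

Fix $\l_*=\L(z_*)\in\O$. If $\O$ has a Green function, we write $G=G(\cdot,\l_*)$. Then $G\circ\L=-\log|g|$, where $g$ is the Blaschke product over the orbit of $z_*$. We call $\O$ \emph{regular} if the sets $\{G\ge s\}$, $s>0$, are compact. Homology has real coefficients, and critical points are counted with multiplicity. Put $\b_G(s)=\dim H_1(\{G>s\})$.

\begin{theorem}[Widom \cite{Widom}, Pommerenke \cite{Pom}]\label{WP}
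Suppose that $\G$ has no elliptic elements and $G$ exists. The following are equivalent:
\begin{itemize}
\item[(i)] $H^2(\a)\ne\{0\}$ for all $\a\in\G^*$;
\item[(ii)] $g'$ is of bounded characteristic;
\item[(iii)] the Widom condition holds:
\begin{equation}\tag{W}
\int_0^\infty\b_G(s)\,ds<\infty .
\end{equation}
\end{itemize}
If $\O$ is regular, the integral equals the sum of $G$ over its critical points.
\end{theorem}

\begin{theorem}[Kheifets--Yuditskii \cite{KY}]\label{KYth}
Let $\O=\bbC\setminus E$ be regular, where $E\subsetneq\bbR$ is unbounded in both directions, and let $\L$ be normalized as in \cite{KY}. Let $\cM$ be the symmetric Martin function of $\O$ at infinity. All the spaces $\cH^2(\a)$ are non trivial if and only if $\lim_{\eta\to+\infty}\cM(i\eta)/\eta>0$ (the Akhiezer--Levin condition) and the critical points $\mu_j\neq\l_*$ of $\cM$ satisfy
\begin{equation}\tag{A}
\sum_j G(\mu_j)<\infty .
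\end{equation}
\end{theorem}

It is also shown in \cite{KY} that the Akhiezer--Levin condition is equivalent to
\begin{equation}\tag{$b$}
\sum_{\g\in\G}\Im\g(i)<\infty,
\end{equation}
and that (A) can be replaced by bounded characteristic of the derivative of the complex Martin function. Condition ($b$) makes sense for any $\G$. When it holds, we define the \emph{Martin function} $M$ of the group and its complex version $m$ by
$$
m(z)=\sum_{\g\in\G}\bigl(\g(z)-\Re\g(i)\bigr),\qquad M(\L(z))=\Im m(z)=\Im z\sum_{\g\in\G}|\g'(z)| .
$$
Kheifets \cite{Kh} studied $m$ for general groups. He proved that $m'$ is of bounded characteristic exactly when the logarithm of $\sum\g'(x)$ is Poisson integrable, and used Poincar\'e series to build character automorphic functions in this case. To our knowledge, no criterion in terms of the surface was available beyond Theorem \ref{KYth}.

Our criterion involves the relative Betti number\footnote{If $\b_M(s)\ge k$, the same holds slightly to the right of $s$. Hence $\b_M$ is measurable.}
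$$
\b_M(s)=\dim H_1\bigl(\{M+G>s\},\{M>s\}\bigr).
$$
It counts the independent cycles in $\{M+G>s\}$ modulo the cycles in $\{M>s\}$. Replacing $M$ by $0$ gives Widom's number $\b_G(s)$. Our main result is the following.

\begin{theorem}\label{main}
Let $\G$ be an arbitrary Fuchsian group. The following are equivalent:
\begin{itemize}
\item[(i)] $\cH^2(\a)\ne\{0\}$ for all $\a\in\G^*$.
\item[(ii)] Condition $(b)$ holds and $m'$ is of bounded characteristic.
\item[(iii)] The Green function exists, and
\begin{itemize}
\item[$({\rm B})$] $\displaystyle\liminf_{y\to+\infty}\,y\,G(\L(iy))<\infty$;
\item[$({\rm A}^*)$] $\displaystyle\int_0^\infty\b_M(s)\,ds<\infty$.
\end{itemize}
\end{itemize}
These conditions imply {\rm(W)}, and also {\rm(A)} for the critical points of $M$.
\end{theorem}

\begin{remark}
Condition (B) is equivalent to ($b$), and it gives $M=\lim\frac y2G(\cdot,\L(iy))$; see Lemma \ref{martin}. Thus (iii) involves only the surface and the geodesic ray $\L(iy)$. Adding $\tau G$ to $M$ raises the critical value at $\mu_j$ by $\tau G(\mu_j)$, to first order in $\tau$. So (A) may be viewed as a linearization of (A$^*$), which overlooks critical points that have escaped to the ideal boundary.
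\end{remark}

One would like to keep (A) itself, at least on regular surfaces, as in Theorem \ref{WP}. This is impossible.

\begin{theorem}\label{counter}
In each of the following classes there is a surface $\O=\bbC_+/\G$ such that {\rm(B)} holds, $M$ has no critical points, and $\cH^2(\a)=\{0\}$ for some $\a$:
\begin{itemize}
\item[(1)] regular plane domains $\bbC\setminus E$, with $M$ vanishing continuously on $E$;
\item[(2)] regular Riemann surfaces satisfying {\rm(W)}.
\end{itemize}
\end{theorem}

On the other hand, (A) remains the right condition well beyond Denjoy domains.

\begin{theorem}\label{positive}
Assume {\rm(B)}.
\begin{itemize}
\item[(1)] Let $\cM\ge M$ be harmonic in $\O$, and suppose that $\int_\sigma|\nabla\log\cM|\,ds=\infty$ for every path $\sigma$ that leaves all compact sets. If the critical points of $\cM$ satisfy {\rm(A)}, then all $\cH^2(\a)$ are non trivial.
\item[(2)] Let $\O=\bbC\setminus E$, where $E$ has an unbounded component, and let $M$ vanish continuously on $E$. Then all $\cH^2(\a)$ are non trivial if and only if the critical points of $M$ satisfy {\rm(A)}.
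\end{itemize}
\end{theorem}

\begin{remark}
Part (1) contains the sufficiency in Theorem \ref{KYth}. There $\cM(\l)$ is proportional to $M(\l)+M(\bar\l)$, and the comb representation of $\cM$ shows that a path of finite length stays in a compact set. We do not know whether (A), (B) and (W) together suffice for all regular plane domains.
\end{remark}

The implication (ii)$\Rightarrow$(i) follows the methods of \cite{Pom,KY,Kh} and is included for completeness. The new parts are condition (A$^*$), its equivalence to (i) and (ii), and Theorems \ref{counter} and \ref{positive}. The examples exploit logarithmic branch points. Their relation to singular factors of derivatives of inner functions is known; see \cite{Pom,IK}.

Section \ref{prel} contains standard facts. In Section \ref{cond} we study conditions (B) and (A$^*$), and in Section \ref{proof} we prove the main theorem. Sections \ref{secA} and \ref{secex} contain the proofs of Theorems \ref{positive} and \ref{counter}.

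\section{Preliminaries}\label{prel}

A domain $D\Subset\O$ is \emph{normal} if its boundary consists of finitely many analytic curves and $\O\setminus D$ has no compact components. Such domains exhaust $\O$. We write $G_D=G_D(\cdot,\l_*)$, and $b_1$ for the first Betti number.

If the complement of an open set has no compact components, then $H_1$ of this set injects into $H_1(\O)$. By the minimum principle this applies to the sets $\{G>s\}$ and $\{G_D>s\}$, which are also connected. Hence
\begin{equation}\label{WD}
W_D:=\sum_{\nabla G_D(c)=0}G_D(c)=\int_0^\infty b_1(\{G_D>s\})\,ds\le\int_0^\infty\b_G(s)\,ds .
\end{equation}
If $\Sigma$ is a closed discrete set, removing it does not change $G$ and increases the integral in (W) by $\sum_{a\in\Sigma}G(a)$.

We use the following theorem of Frostman \cite[Chapter X]{Nev}: a meromorphic function in $\bbC_+$ is of bounded characteristic if its $a$-points satisfy the Blaschke condition for all $a$ in a real set of positive length.

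\begin{lemma}[cf.\ {\cite[Chapter V]{Hasu}}]\label{fill}
If $\b_G(s)<\infty$ for all $s>0$, then $\O=\O'\setminus\Sigma$, where $\O'$ is regular and $\Sigma$ is closed and discrete.
\end{lemma}
\begin{proof}
The domain $\{G>s\}$ has finite topological type. So it is the interior of a compact bordered surface with finitely many punctures. Its Green function $G-s$ vanishes on the border and is positive at the punctures. Therefore the punctures are punctures of $\O$, and $\{G\ge2s\}$ becomes compact when they are filled in.
\end{proof}

\begin{lemma}\label{ell}
The implications {\rm(i)}$\Rightarrow${\rm(iii)}$\Rightarrow${\rm(ii)} of Theorem \ref{WP} remain true if $\G$ has elliptic elements.
\end{lemma}
\begin{proof}
Let $X=\bbC_+/\G$ and $\O=X\setminus\{e_j\}$, and let $n_j$ be the order of the stabilizers over $e_j$. Assume (i). The characters that are trivial on elliptic elements are the characters of $\pi_1(X)$, so $X$ satisfies (W). Since $X$ is not compact, $\G$ is a free product of cyclic groups. Hence there is a character with $\a(\g)=1/\g'(z)$ whenever $\g(z)=z\in\bbC_+$. A function in $H^2(\a)$ vanishes to order at least $n_j-1$ over $e_j$. The Blaschke condition gives $\sum(1-1/n_j)G(e_j)<\infty$, so $\O$ satisfies (W).

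Now assume (W). Let $p$ be the universal covering map of $\bbC_+\setminus\L^{-1}(\{e_j\})$. This domain satisfies (W), because the removed set is a Blaschke sequence. Its complex Green function is a M\"obius function of $p$, and that of $\O$ is $g\circ p$. By Theorem \ref{WP}, $p'$ and $(g\circ p)'$ are of bounded characteristic, and then so is $g'\circ p$. Thus $\log^+|g'|$ has a harmonic majorant off a discrete set, hence a superharmonic majorant in $\bbC_+$.
\end{proof}

\section{Conditions (B) and (A$^*$) in Theorem \ref{main}}\label{cond}

\subsection{The Martin function}

\begin{lemma}\label{martin}
Conditions {\rm(B)} and $(b)$ are equivalent. If they hold, then
\begin{equation}\label{GM}
G(\l,\L(w))\le\frac{2M(\l)\Im w}{(\Im w-M(\l))^2}\qquad\text{for }\ \Im w>M(\l),
\end{equation}
and $\frac y2G(\cdot,\L(iy))\to M$ locally uniformly. The function $M$ is minimal, and the sets $\{M>t\}$ are connected.
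\end{lemma}
\begin{proof}
We have
$$
G(\L(z),\L(w))=\frac12\sum_{\g\in\G}\log\Bigl(1+\frac{4\Im\g(z)\Im w}{|\g(z)-w|^2}\Bigr).
$$
For $w=iy$, the contribution of $\g$, multiplied by $y/2$, tends to $\Im\g(z)$. So (B) implies ($b$) by Fatou's lemma and Harnack's inequality. Under ($b$), the bounds $\log(1+x)\le x$ and $|\g(z)-w|\ge\Im w-M(\L(z))$ give \eqref{GM}. Dominated convergence then gives the limit, and in particular (B).

The Herglotz measure of $M\circ\L$ is carried by the orbit of $\infty$. An invariant harmonic minorant is therefore determined by its mass at $\infty$, so $M$ is minimal. Suppose that $O$ is a component of $\{M>t\}$ not containing the connected set $\L(\{\Im z>t\})$. The subharmonic function $(M-t)1_O$ lifts to a minorant of $M\circ\L-\Im z$. Its least harmonic majorant is then an invariant minorant of $M\circ\L$ with no mass at $\infty$. Hence it vanishes, a contradiction.
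\end{proof}

\subsection{Critical points of $M+\tau G$}

In this subsection $X$ is any surface with Green function $G=G(\cdot,\l_*)$, and $V$ is a non constant positive harmonic function on $X$. In Lemma \ref{area} we allow $V$ to have a logarithmic pole at a point other than $\l_*$. Put
$$
U_\tau=V+\tau G,\qquad F=\partial V/\partial G .
$$
The function $F$ is meromorphic and non constant, and $F(\l_*)=0$. Let $N(\tau)$ be the sum of $G$ over the critical points of $U_\tau$. Let $n(s)$ be the number of pairs $(\mu,\tau)$, with multiplicity, such that $0<\tau<1$, $\nabla U_\tau(\mu)=0$ and $U_\tau(\mu)=s$.

\begin{lemma}\label{area}
$\displaystyle\int_0^\infty n(s)\,ds=\int_0^1N(\tau)\,d\tau$.
\end{lemma}
\begin{proof}
A point $\mu$ is critical for $U_\tau$ if and only if $F(\mu)=-\tau$ or $\mu$ is a common critical point of $V$ and $G$. So, with countably many exceptions, the pairs $(\mu,\tau)$ form countably many disjoint analytic arcs $\tau\mapsto\mu(\tau)$ of constant multiplicity. Along an arc, $s(\tau)=U_\tau(\mu(\tau))$ satisfies $s'(\tau)=G(\mu(\tau))>0$. Change variables on each arc and add the results.
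\end{proof}

\begin{lemma}\label{morse}
We have $n(s)\le\b_V(s)+1$ for all $s>0$, and $n(s)\le\b_V(s)$ for all large $s$.
\end{lemma}
\begin{proof}
Fix $s$ and put $A_\tau=\{U_\tau>s\}$ and $A=A_0\cup\{\l_*\}$. For $\tau>0$, every component $O$ of $A_\tau$ meets $A$. Otherwise $(U_\tau-s)1_O$ would be a non zero, non negative subharmonic minorant of the potential $\tau G$.

Let $(\mu,\tau)$ be a pair of multiplicity $k$ counted by $n(s)$. Near $\mu$ there are $k+1$ sectors where $U_\tau>s$, alternating with $k+1$ sectors where $U_\tau<s$. Through each sector of the first kind, draw a path in $A_\tau$ from $\mu$ to $A$. Call these paths $p_0,\dots,p_k$. Through each sector of the second kind, follow a line of steepest descent of $U_\tau$, continuing downwards at every critical point that it meets. Since $U_\tau$ has no local minima and its critical points are isolated, this line leaves every compact set. For $1\le i\le k$, let $\delta_i$ be the curve formed by the two descending lines adjacent to $p_i$.

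The chains $p_i-p_0$ are relative cycles of $(A_1,A)$. The curves $\delta_j$ are locally finite cycles in $\{U_\tau\le s\}\subset X\setminus A$, so intersection with $\delta_j$ is a functional on $H_1(A_1,A)$. The two families meet only at $\mu$, and their intersection matrix is diagonal with entries $\pm1$.

Let $(\mu',\tau')$ be another pair, with $\tau'\ge\tau$. Its curves $\delta_j'$ lie in $\{U_{\tau'}<s\}\cup\{\mu'\}$, so they miss the paths $p_i$. For any finite set of pairs ordered by $\tau$, the intersection matrix is thus triangular and invertible. Therefore
$$
n(s)\le\dim H_1(A_1,A)\le\b_V(s)+1 .
$$
For large $s$, the component of $A_1$ containing $\l_*$ is a small neighborhood of $\l_*$ disjoint from $A_0$. Then $\dim H_1(A_1,A)=\b_V(s)$.
\end{proof}

\begin{lemma}\label{bt}
Suppose $\int_0^\infty\b_V(s)\,ds<\infty$. Then the lift of $F$ to the universal cover of $X$ is of bounded characteristic. If $X$ is regular, it satisfies {\rm(W)}.
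\end{lemma}
\begin{proof}
By Lemmas \ref{area} and \ref{morse}, $N(\tau)<\infty$ for almost all $\tau\in(0,1)$. Since
$$
\partial U_\tau=(F+\tau)\,\partial G,
$$
the $(-\tau)$-points of the lift of $F$ satisfy the Blaschke condition, and Frostman's theorem applies. By the same identity, the zeros of $\partial G$ are among the zeros of $\partial U_\tau$ and the poles of $F$, with multiplicities added. So the sum of $G$ over them is finite.
\end{proof}

\subsection{Irregular surfaces}

Critical points do not detect irregular boundary points. To control these we use (A$^*$) once more.

\begin{lemma}\label{finite}
Conditions {\rm(B)} and $({\rm A}^*)$ imply that $\b_G(s)<\infty$ for all $s>0$.
\end{lemma}
\begin{proof}
Let $D$ run through an exhausting sequence of normal domains. Let $\e>0$ be a regular value of every $G_D$, and put
$$
\eta=\e/3,\qquad R=\{G_D>\e\},\qquad R'=\{G_D>2\e\}.
$$
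The sets $R'$ exhaust $\{G>2\e\}$, so it suffices to bound $b_1(R')$ independently of $D$. Constants $C$ below do not depend on $D$ or $j$.

\emph{Step 1: choice of levels.} For $j\ge0$, let $d_j$ and $e_j$ be the Dirichlet integrals of $G_D$ and $M$ over the set
$$
\{j\eta<M<(j+1)\eta,\ \e<G_D<2\e\}.
$$
Then $\sum d_j\le2\pi\e$. Define a concave function $\phi$ by $\phi(0)=0$, $\phi'(0)=\eta$ and $\phi''=-1_{(j\eta,(j+1)\eta)}$. The Riesz representation of the positive superharmonic function $\phi(M)$ at $\l_*$ gives $\e e_j\le2\pi\eta M(\l_*)$.

For almost every $a$, the set $\{M=a\}\cap R$ consists of finitely many closed curves and crosscuts of $R$. Call a crosscut \emph{long} if it meets $R'$. On a long crosscut $G_D$ runs through all values from $\e$ to $2\e$. By the coarea formula, the mean number of long crosscuts for $a\in(j\eta,(j+1)\eta)$ is at most $\sqrt{d_je_j}/(\e\eta)\le\sqrt{Cd_j}$. Choose a generic level $a_j$ in this interval with $k_j\le\sqrt{Cd_j}$ long crosscuts. Since $k_j$ is an integer, $k_j\le Cd_j$, and so $\sum k_j\le C$. Put $a_{-1}=0$.

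\emph{Step 2: cutting.} Cut $R$ along those crosscuts at the levels $a_j$ that are not long, and let $R_0$ be the part containing $R'$. Then cut $R_0$ along the long crosscuts and the closed curves at these levels. Each resulting piece $Y$ is a component of $R\cap\{a_j<M<a_{j+1}\}$ for some $j\ge-1$. Since $H_1(R')$ injects into $H_1(R_0)$,
\begin{equation}\label{euler}
b_1(R')\le1-\chi(R_0)=1+\sum_jk_j-\sum_Y\chi(Y).
\end{equation}

\emph{Step 3: the pieces.} Fix $j$, and let $s\in((j+2)\eta,(j+3)\eta)$ be a regular value of $M$ with $\b_M(s)<\infty$. The closures of the pieces with index $j$ lie in the interior of the bordered surface $Q=\{M\le s<M+G\}$, whose border is $\{M=s\}$. By excision, $\b_M(s)$ is the sum of $\dim H_1(Z,\partial Z)$ over the components $Z$ of $Q$. The exact sequence of the pair shows that $Z$ has finite type and that $\dim H_1(Z,\partial Z)\ge-\chi(Z)$, because $\chi(\partial Z)\ge0$.

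A disc in $\O$ bounded by a curve in $Y$ lies in $D$, and then in $Y$ by the maximum principle. So the pieces are disjoint $\pi_1$-injective subsurfaces of the surfaces $Z$. Additivity of the Euler characteristic gives
$$
\sum_{Y\text{ of index }j}(-\chi(Y))^+\le\sum_Z(-\chi(Z))^+\le\b_M(s).
$$
Average over $s$ and sum over $j$. By \eqref{euler}, $b_1(R')\le C+\eta^{-1}\int_0^\infty\b_M(s)\,ds$.
\end{proof}

\section{Proof of the main theorem (Theorem \ref{main})}\label{proof}

\subsection{Proof of the implication $(iii)\Rightarrow(ii)$}

By Lemmas \ref{finite} and \ref{fill}, $\O=\O'\setminus\Sigma$ with $\O'$ regular. The function $M$ extends harmonically to $\Sigma$. Indeed, if it had a logarithmic pole at $a\in\Sigma$, then by minimality it would be a multiple of $G(\cdot,a)$. Since $M(\L(iy))\ge y$, this would force $\L(iy)\to a$, whereas $G(\L(iy))\to0$ by \eqref{GM}.

Relative cycles in $\O'$ can be pushed off $\Sigma$. So the numbers $\b_M(s)$ computed in $\O'$ do not exceed those computed in $\O$. By Lemma \ref{bt}, $\O'$ satisfies (W), and the lift of $F=\partial M/\partial G$ is of bounded characteristic. The map $\L:\bbC_+\to\O'$ factors through the universal cover of $\O'$, so $F\circ\L$ is of bounded characteristic too.

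Fix $s$ and consider the points $a\in\Sigma$ with $M(a)<s<M(a)+G(a)$. A small circle around such a point lies in $\{M+G>s\}$. A line of steepest descent of $M$ from $a$, slightly perturbed to avoid the rest of $\Sigma$, is a locally finite cycle in $\O\cap\{M<s\}$. Its intersection number is $\pm1$ with this circle and $0$ with the other circles. Hence there are at most $\b_M(s)$ such points. Integration in $s$ gives $\sum_{a\in\Sigma}G(a)<\infty$.

Thus $\O$ satisfies (W), and $g'$ is of bounded characteristic by Theorem \ref{WP} and Lemma \ref{ell}. So is
$$
m'=-i\,(F\circ\L)\,g'/g .
$$
In particular, the zeros of $m'$ satisfy the Blaschke condition, which is (A).\qed

\subsection{Proof of the implication $(ii)\Rightarrow(i)$}

Put $\rho(x)=\sum_\g\g'(x)\ge1$ for $x\in\bbR$. As $y\downarrow0$,
\begin{equation}\label{rho}
\frac{\Im m(x+iy)}{y}=\sum_{\g\in\G}|\g'(x+iy)|\ \uparrow\ \rho(x).
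\end{equation}
The measure of $m$ is pure point, so $\Im m(x+i0)=0$ almost everywhere. If $m'$ is of bounded characteristic, \eqref{rho} gives $\rho(x)\le|m'(x)|$ almost everywhere. It remains to apply the next lemma; compare \cite[Sections 2 and 4]{Kh}.

\begin{lemma}\label{poinc}
Assume $(b)$ and $\int_\bbR\frac{\log\rho(x)}{1+x^2}\,dx<\infty$. Let $O$ be the outer function with modulus $\rho$. Then
\begin{equation}\label{outer}
\sum_{\g\in\G}|\g'(z)|\le|O(z)|,\qquad O(\g(z))\g'(z)=\nu(\g)O(z)
\end{equation}
for some $\nu\in\G^*$, and all $\cH^2(\a)$ are non trivial.
\end{lemma}
\begin{proof}
A finite sum $\sum c_\g\g'$ with $|c_\g|=1$ is of Smirnov class and has modulus at most $\rho$ on $\bbR$. This gives the inequality. The identity holds because $\g'$ is outer and $\rho(\g(x))\g'(x)=\rho(x)$.

Let $h(z)=g(z)/(z-z_*)\in\cH^2\cap H^\infty$, and put
$$
f(z)=\frac1{O(z)}\sum_{\g\in\G}\overline{\a(\g)\nu(\g)}\,h(\g(z))\,\g'(z).
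$$
Then $f\circ\g=\a(\g)f$ and $f(z_*)=g'(z_*)/O(z_*)\ne0$. The partial sums $f_n$ are bounded by \eqref{outer}. By the Cauchy--Schwarz inequality,
$$
\int_\bbR|f_n|^2dx\le\int_\bbR\frac1{\rho(x)}\sum_\g|h(\g(x))|^2\g'(x)\,dx
=\int_\bbR|h(t)|^2\sum_\g\frac{dt}{\rho(\g^{-1}(t))}=\int_\bbR|h|^2dt .
$$
Hence $f\in\cH^2(\a)$.
\end{proof}

\subsection{Proof of the implication $(i)\Rightarrow(iii)$}

Take a non zero function in some $\cH^2(\a)$, and let $f$ be its outer factor. Both $|f|$ and the Poisson integral $\Phi$ of $|f|^2$ are invariant, so we regard them as functions on $\O$. We have $|f|^2\le\Phi$ and
\begin{equation}\label{Phi}
\Phi(\L(iy))\le\frac{\|f\|^2_{\cH^2}}{\pi y}.
\end{equation}
Since $\Phi$ is a non constant positive harmonic function, $G$ exists, and $G\le C\Phi$ outside a compact neighborhood of $\l_*$. By \eqref{Phi}, $\L(iy)$ leaves this neighborhood, and (B) follows. Since $\cH^2(\a)\subset H^2(\a)$, condition (W) holds as well.

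Choose $y_n\to\infty$ with $\l_n=\L(iy_n)\in\O$, and put $\kappa_n=\frac12(\sqrt{y_n}-1)^2$. By Lemma \ref{martin}, there are normal domains $D_n\ni\l_*,\l_n$ exhausting $\O$ such that
$$
V_n:=\kappa_nG_{D_n}(\cdot,\l_n)\to M
$$
locally uniformly. By \eqref{GM}, $V_n\le M$ wherever $M\le\sqrt{y_n}$. Thus, for fixed $s$ and large $n$,
$$
\bigl(\{V_n+G_{D_n}>s\},\{V_n>s\}\bigr)\subset\bigl(\{M+G>s\},\{M>s\}\bigr).
$$
Any finite family of relative cycles of the right pair is eventually a family of relative cycles of the left pair. So, if $\b_n(s)$ is the first Betti number of the left pair,
\begin{equation}\label{lsc}
\b_M(s)\le\liminf_{n\to\infty}\b_n(s).
\end{equation}

Fix $n$, write $D=D_n$ and $V=V_n$, and use the notation of Lemma \ref{area} on $X=D$. For almost every $s$, consider the function $(s-V)/G_D$ on the compact set $\{V\le s\le V+G_D\}$. Its sublevel sets interpolate between $\{V>s\}$ and $\{V+G_D>s\}$. Apart from a possible minimum at $\l_*$, its critical points are the saddles counted by $n(s)$. Passing a saddle of multiplicity $k$ attaches $k$ one-dimensional cells. Therefore $\b_n(s)\le n(s)$, and
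\begin{equation}\label{upper}
\int_0^\infty\b_n(s)\,ds\le\int_0^1N(\tau)\,d\tau .
\end{equation}

Let $\o$ and $\o'$ be the harmonic measures of $D$ at $\l_*$ and $\l_n$. On $\partial D$ we have $F=\kappa_n\,d\o'/d\o>0$. The divisor of $F+\tau$ consists of the critical points of $U_\tau$, minus those of $G_D$, minus $\l_n$. Since $F(\l_*)=0$, the Poisson--Jensen formula gives
$$
N(\tau)=W_D+G_D(\l_n)+\int_{\partial D}\log\Bigl(1+\frac F\tau\Bigr)d\o
\le W_D+G(\l_n)+\log\frac1\tau+\int_{\partial D}\log(1+F)\,d\o .
$$
Now use the inequality $\log(1+F)\le|f|^2(1+F)-\log|f|^2$. As $\log|f|$ is harmonic, \eqref{Phi} yields
$$
\int_{\partial D}\log(1+F)\,d\o\le\Phi(\l_*)+\kappa_n\Phi(\l_n)-\log|f(z_*)|^2
\le\Phi(\l_*)+\frac{\|f\|^2_{\cH^2}}{2\pi}-\log|f(z_*)|^2 .
$$
The numbers $W_D$ are bounded by \eqref{WD}, and $G(\l_n)\to0$. So the right side of \eqref{upper} is bounded in $n$. Condition (A$^*$) follows from \eqref{lsc} and Fatou's lemma.\qed

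\section{Sufficiency of condition (A) (Theorem \ref{positive})}\label{secA}

\subsection{Proof of part (1)}

Write $\cM\circ\L=\Im u$ with $u$ holomorphic. By (A), there is a Blaschke product $\Delta$ with the same zeros as $u'$. The metric
$$
\frac{|u'(z)|\,|dz|}{|\Delta(z)|\Im u(z)}
$$
is smooth and has curvature $-|\Delta|^2\ge-1$. It dominates the lift of $|\nabla\log\cM|\,ds$, so it is complete. By Yau's form of the Schwarz lemma \cite{Yau}, a complete conformal metric of curvature at least $-1$ dominates the hyperbolic metric $|dz|/\Im z$. Therefore
$$
1\le\sum_{\g\in\G}|\g'(z)|\le\frac{\Im u(z)}{\Im z}\le\Bigl|\frac{u'(z)}{\Delta(z)}\Bigr| .
$$
Thus $\Delta/u'\in H^\infty$, and $\rho\le|u'/\Delta|$ almost everywhere by \eqref{rho}. Lemma \ref{poinc} applies.\qed

\subsection{Proof of part (2)}

Necessity is contained in Theorem \ref{main}. For sufficiency we check the hypothesis of part (1) with $\cM=M$, where $M=0$ on $E$. Suppose that a path $\sigma$ leaves all compact subsets of $\O$ and has finite length. Along it $M\to c\in(0,\infty)$, and $\int_\sigma|\nabla M|\,ds<\infty$. Since $M$ vanishes continuously on $E$, the path tends to $\infty$. We may take it simple and polygonal.

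Let $K$ be an unbounded component of $E$. The component $\O_K$ of $\bbC\setminus K$ containing $\O$ is simply connected. After changing a bounded part of $\sigma$, we may assume that $\sigma$ is a crosscut of $\O_K$ from $K$ to $\infty$. It divides $\O_K$ into two domains. Let $t>\sup_\sigma M$. The set $\{M>t\}$ is connected, so $M\le t$ in one of these domains, say $S$.

For almost every large $r$, the circle $|\l|=r$ meets $K$ and crosses $\sigma$ an odd number of times. So one of its arcs in $\O_K$ crosses $\sigma$ an odd number of times, and the two ends of this arc lie on different sides of $\sigma$. We obtain a circular arc in $S$ joining $K$ to $\sigma$, on which $M$ varies by at least $c/2$. Hence, for large $r_0$,
\begin{equation}\label{inf}
\int_{S\cap\{|\l|>2r_0\}}|\nabla M|^2dA\ge\int_{2r_0}^\infty\frac{c^2\,dr}{8\pi r}=\infty .
\end{equation}

Let $0\le\psi\le1$ be a cutoff with compact support in $\{|\l|>r_0\}$, equal to $1$ for $2r_0<|\l|<r$, and with Dirichlet integral bounded independently of $r$. Apply Green's formula in $S$ to $M$ and $\psi^2(M-\e)^+$. For $I=\int_{S\cap\{M>\e\}}\psi^2|\nabla M|^2dA$ we get
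$$
I\le t\int_{\sigma\cap\{|\l|>r_0\}}|\nabla M|\,ds+2t\sqrt I\,\Bigl(\int|\nabla\psi|^2dA\Bigr)^{1/2}.
$$
So $I$ is bounded independently of $\e$ and $r$, which contradicts \eqref{inf}.\qed

\section{Counterexamples (Theorem \ref{counter})}\label{secex}

Both surfaces are glued from pieces of the $\z$-plane by real translations. Thus $M=\Im\z$ is a well defined harmonic function without critical points. The next lemma identifies it with the Martin function of a group.

\begin{lemma}\label{ident}
Let $M$ be a positive harmonic function on a surface $\O$, with no positive bounded harmonic minorant. Suppose that $P=\{M>1\}$ is mapped conformally onto $\{\Im\z>1\}$ by a function $\z$ with $\Im\z=M$. Then the universal covering $\L$ can be chosen so that {\rm(B)} holds and $M$ is the Martin function of $\G$. Moreover, every $\l\in P$ has a preimage $z$ with $\Im z\ge M(\l)-1$.
\end{lemma}
\begin{proof}
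Let $\tilde P$ be a component of $\L^{-1}(P)$. Its images under distinct elements of $\G$ are disjoint. Let $h$ be the least harmonic majorant of the subharmonic function $w=(M\circ\L-1)1_{\tilde P}$. Least harmonic majorants are additive, so
$$
M\circ\L-1\le\sum_\g h\circ\g\le M\circ\L .
$$
By assumption, the second inequality is an equality.

Let $0\le h_1\le h$ be harmonic, and let $a$ be the coefficient of $\Im\z$ in its Herglotz representation on $\tilde P$. The coefficient for $h-h_1$ is $1-a$. Hence $h_1\ge aw$ and $h-h_1\ge(1-a)w$. It follows that $h_1\ge ah$ and $h-h_1\ge(1-a)h$, so $h_1=ah$. Thus $h$ is minimal in $\bbC_+$, and after a M\"obius change of variable $h=\Im z$.
\end{proof}

\subsection{A plane domain}

\emph{Construction.} For $k\in\bbZ$ put $x_k=\operatorname{sgn}(k)\sqrt{|k|}$ and $\ell_k=x_{k+1}-x_k\asymp(1+|k|)^{-1/2}$. Let $C_k$ be the half strip $\{x_k\le\Re\z\le x_{k+1},\ \Im\z<1\}$ with its vertical sides identified and a point added at its lower end. Attach $C_k$ to $P=\{\Im\z>1\}$ along the open interval $I_k=(x_k+i,x_{k+1}+i)$. Call the resulting surface $Y$, and put $M=\Im\z$ and $\O=\{M>0\}$.

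Let $Y_0$ be the surface built in the same way from the points $k$ instead of $x_k$. On it, $e^{-2\pi i(\z-i)}$ is the universal covering map of $\bbC\setminus\{1\}$. So the equation $1-e^{-z}=e^{-2\pi i(\z-i)}$ identifies $Y_0$ with the $z$-plane. The $k$-th cylinder becomes the component of $\{|1-e^{-z}|<1\}$ containing $2\pi ik$, which lies in the strip $|\Im z-2\pi k|<\pi/2$.

The piecewise linear map $x_k\mapsto k$ has derivative comparable to $1+|x|$, so it is quasisymmetric. Extend it to $P$ by the Beurling--Ahlfors theorem \cite{BA}, and to each $C_k$ by a similarity. We obtain a quasiconformal homeomorphism $z:Y\to\bbC$. Hence $Y$ is conformally the plane, and $\O=\bbC\setminus E$, where $E$ is a locally finite union of closed Jordan domains $E_k\subset C_k$. The function $M$ vanishes continuously on $\partial E$. It therefore has no positive bounded harmonic minorant, and Lemma \ref{ident} applies.

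\emph{Regularity.} Only the point $\infty$ is in question. The set $z(E_k)$ contains the disc of radius $\frac12e^{-2\pi/\ell_k}$ about $2\pi ik$. Distribute a unit mass equally over the boundaries of these discs with $K\le k<2K$. Its logarithmic energy is
$$
O(K^{-1/2})+\frac1{K^2}\sum_{j\ne k}\log\frac1{2\pi|j-k|}=-\log K+O(1).
$$
So their union has logarithmic capacity at least $cK$. By Wiener's criterion, $\infty$ is regular for $\bbC\setminus z(E)$. In the plane, regularity is invariant under quasiconformal maps (see \cite{HKM}), so $\O$ is regular.

\emph{Failure of {\rm(W)}.} Take $\l_*=2i\in P$. For large $k$, let $g_k$ be the minimum of $G$ on the closed curve $C_k\cap\{M=1-\ell_k\}$. These curves surround different sets $E_k$, so they are homologically independent. It suffices to show that $\sum g_k=\infty$.

Let $J_k$ be the closed middle third of $I_k$. By Harnack's inequality at scale $\ell_k$, we have $G\le Cg_k$ on $J_k$. Let $t$ be a median of the numbers $g_k$, $K\le k<2K$, and let $J$ be the union of those $J_k$ in this range for which $g_k\le t$. Let $\mu$ be the Green equilibrium measure of $J$ in $\O$. Its potential at $\l_*$ is at least the harmonic measure of $J$ in the half plane $P$. Therefore
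$$
cK^{-1/2}\le\int G\,d\mu\le Ct\,\mu(J).
$$
To estimate the capacity $\mu(J)$, use the test function $\min(M,1)\,\psi(z/K)$, where $\psi$ is a fixed smooth cutoff equal to $1$ on the disc of radius $20$. The second factor has bounded Dirichlet integral, by quasiconformality. The first has Dirichlet integral $\ell_k$ over $C_k\cap\O$ and is constant on $P$. So
$$
\mu(J)\le C+C\sum_{|k|\le CK}\ell_k\le C\sqrt K .
$$
It follows that $t\ge c/K$ and $\sum_{K\le k<2K}g_k\ge c/2$ for all large $K$. Thus (W) fails, and some $\cH^2(\a)$ is trivial by Theorem \ref{main}.\qed

\subsection{A surface of Widom type}

\emph{Construction.} Let $K$ be a sequence of distinct points together with its limit, contained in the open square $0<\Re\z,\Im\z<1$. Let $S$ be the universal cover of the bordered surface
$$
\{0\le\Re\z\le1,\ \Im\z>0\}\setminus K .
$$
The part of $S$ over $\{\Im\z>1\}$ consists of half strips $S_1,S_2,\dots$. The border of $S$ consists of their left and right sides, continued down to the real axis. For $j\ge1$, glue the half strip $T_j=[0,2^j]\times(0,\infty)$ between the right side of $S_j$ and the left side of $S_{j+1}$. Glue the quadrant $(-\infty,0]\times(0,\infty)$ to the left side of $S_1$. On the resulting surface $\O$ put $M=\Im\z$. Then $P=\{M>1\}$ is a half plane.

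The function $w=e^{2\pi i\z}$ is single valued on $\O$. It is a covering map over $\bbD\setminus K'$, where $K'=\{0\}\cup e^{2\pi iK}$ is compact and countable. Let $h$ be a bounded harmonic function with $0\le h\le M$. Its supremum over the fibers of $w$ is bounded and subharmonic in $\bbD\setminus K'$ and tends to zero on $\partial\bbD$. So $h=0$, and Lemma \ref{ident} applies.

\emph{Condition {\rm(W)} and regularity.} Take $\l_*$ in the interior of $S$. Outside a neighborhood of $\l_*$ we have $G\le C\min(M,1)$. Combining this with \eqref{GM} and the last claim of Lemma \ref{ident}, we get $G\le C\min(y,1/y)$ at the point $(x,y)\in T_j$, uniformly in $j$. By the maximum principle,
$$
G(x,y)\le C\bigl(k(x,y)+k(2^j-x,y)\bigr)\quad\text{in }T_j,\qquad k(x,y)=\frac{1+y}{x^2+(1+y)^2}\le\frac1{2x}.
$$
So $G\le C2^{-j}$ on the vertical midline $L_j$ of $T_j$. The complement of $\bigcup L_j$ is simply connected. Hence $\b_G(s)$ is at most the number of lines $L_j$ that meet $\{G>s\}$, and $\int\b_G(s)\,ds\le C\sum2^{-j}<\infty$.

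By Lemma \ref{fill}, $\O$ is regular unless it has a puncture. The function $w$ would extend to a puncture. A small loop around it would then lie in a component of the preimage of an arbitrarily small disc in $\bbD$. Such a component lies in $P$, lies in $S$, or is a disc. So the loop would be contractible in $\O$, which is impossible.

\emph{Failure of {\rm(i)}.} Suppose that all $\cH^2(\a)$ are non trivial. By Theorem \ref{main}, the outer function $O$ of Lemma \ref{poinc} exists. Since $m'$ has no zeros, \eqref{outer} shows that $h=\log|O/m'|$ defines a harmonic function on $\O$, with
\begin{equation}\label{hlow}
h\ge\log\frac{\Im m(z)}{|m'(z)|\Im z}\ge0 .
\end{equation}
Lift $S$ homeomorphically to $\tilde S\subset\bbC_+$. After adding a real constant to $m$, we have $m=\z$ on $\tilde S$.

Let $a$ be an isolated point of $K$. Fix a disc $\Delta$ centered at $a$ and contained in the open square. Let $z\in\tilde S$, with $\z=m(z)$ close to $a$. By the Schwarz--Pick lemma, $m$ maps a hyperbolic disc of fixed radius about $z$ into $\Delta$. This hyperbolic disc lies in $\tilde S$, since $\Re m\in\{0,1\}$ on the relative boundary of $\tilde S$. So $m$ omits $a$ in it. The Schwarz lemma for $\Delta\setminus\{a\}$ gives
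$$
|m'(z)|\Im z\le C_a|\z-a|\log\frac1{|\z-a|}.
$$
Let $h_*(\z)$ be the infimum of $h$ over the points of $S$ above $\z$. It is non negative and superharmonic in the open square minus $K$, so it extends superharmonically across $K$. By \eqref{hlow},
$$
h_*(\z)\ge\log\frac1{|\z-a|}-\log\log\frac1{|\z-a|}-C_a
$$
near $a$. Hence $-\Delta h_*$ has mass at least $2\pi$ at every isolated point of $K$. There are infinitely many such points in a compact set, a contradiction.\qed

\end{document}
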